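\documentclass[10pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
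\newcommand{\Mat}{\mathrm M}
\newcommand{\Dcris}{\mathbf D_{\mathrm{cris}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the big image theorem for $p$-adic families of
modular forms of positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $f$ be a non-CM newform of weight at least $2$.
Ribet \cite{ribet85} and Momose \cite{momose} showed that, up to finite index,
the image of the $p$-adic Galois representation of $f$ is as large as the inner
twists of $f$ allow. Hida \cite{hida} found a counterpart for non-CM ordinary
families: under hypotheses on the residual representation, the image contains a
congruence subgroup of $\SL_2(\Z_p[[T]])$. J.~Lang \cite{lang} then replaced
$\Z_p[[T]]$ by the ring fixed by the self-twists of the family.

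Families of positive slope were treated by Conti, Iovita and Tilouine
\cite{cit}. Such a family $\theta\colon\T_h\to\I^\circ$ is defined over an open
disc of radius $r_h$ in weight space. As in \cite{cit}, the domain $\I^\circ$ is
assumed normal and the residual representation absolutely irreducible, so that
there is a representation $\rho\colon G_\Q\to\GL_2(\I^\circ)$. The self-twists
determine a subring $\I_0^\circ\subset\I^\circ$ and an open subgroup
$H_0\subset G_\Q$, and one works in a basis where
$\rho(H_0)\subset\GL_2(\I_0^\circ)$. For each radius $r<r_h$ there is a
completion $\B_r$ of $\I_0=\I_0^\circ[p^{-1}]$, taken away from weight $1$, and
the image of $\rho$ has a $\Q_p$-Lie algebra $\fH_r\subset\Mat_2(\B_r)$. All the
definitions are recalled below.

\begin{theorem}\label{citthm}\cite[Th.~1.3, Th.~6.2]{cit}
Suppose that $\overline\rho\vert_{H_0}$ is absolutely irreducible and that some
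element of $\rho(H_0)$ has eigenvalues in $\Z_p^\times$ whose squares are
distinct modulo $p$. Then $\fH_r\supset\fl\cdot\fsl_2(\B_r)$ for a nonzero ideal
$\fl\subset\I_0$ that does not depend on $r$.
\end{theorem}

The proof in \cite{cit} starts from the theorem of Ribet and Momose at classical
points. It produces many unipotent elements in the image of $\rho$ by means of
Lang's results on specializations, the \'etaleness of the eigencurve, an
approximation argument and a classification of subnormal subgroups. It then
exponentiates and diagonalizes a Sen operator in order to act on these elements.
Conti \cite{conti} follows the same plan for $\mathrm{GSp}_4$. Conti, Lang and
Medvedovsky \cite{clm} take another route, through the Lie theory of Pink
\cite{pink93} and Bella\"iche \cite{bell}. Under a regularity hypothesis they
obtain congruence subgroups over the adjoint trace ring, after a long comparison
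of several rings and of their residual self-twists.

In this note we give a direct proof of Theorem \ref{citthm}. It needs no regular
element and does not exclude weight $1$.

\begin{theorem}\textnormal{(Theorem \ref{main})}
Let $\theta$ be a family of positive slope, with $\rho$ written in any basis
where $\rho(H_0)\subset\GL_2(\I_0^\circ)$. There is a nonzero ideal
$\fl\subset\I_0$ such that, for every nonzero ideal $J\subset\I_0$, the Lie
algebra of the image of $H_0$ in $\GL_2(\I_0/J)$ contains
$\fl\cdot\fsl_2(\I_0/J)$. In particular $\fH_r\supset\fl\cdot\fsl_2(\B_r)$ for
all $r<r_h$.
\end{theorem}

The proof rests on the identity
\begin{equation}\label{key}
\Tr(E)\,[X,Y]=[EX,Y]+[X,EY]+E^*[X,Y],
\end{equation}
where $E$ is any endomorphism of $\fsl_2$ and $E^*$ is its adjoint for the trace
form. Let $\fd$ be the derived Lie algebra of the image modulo $J$. Taking for
$E$ an operator $\Ad\rho(g)$, or the square of the adjoint Sen operator, we see
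at once that $\fd$ is a module over a ring $S$ built from the adjoint traces and
the square of the Sen weight. Galois theory shows that $S\supset c\,\I_0$ for
some $c\neq0$, and Burnside's theorem gives $\delta\neq0$ with
$\I_0\cdot\fd\supset\delta^6\fsl_2$. So we can take $\fl=(c\delta^6)$.

We use no earlier big image theorem, no unipotent elements and no Pink theory,
and we take only definitions from \cite{cit}. Apart from standard facts about
newforms and the eigencurve, the inputs are Coleman's classicality theorem, Sen
theory, and Kisin's theorem on crystalline periods. The last one serves only to
exclude a sign, when the disc contains the weight $1$. We do not reprove the
results of \cite{clm} about groups, nor the comparison with the CM congruence
ideal in \cite[Sec.~7]{cit}.

Several ideas are borrowed. That of letting the Sen operator bring in the weight
variable is from \cite{cit}. The role of the adjoint trace ring comes from
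\cite{pink98} and \cite{clm}, and the passage from adjoint traces to self-twists
(Steps 1 and 3 of Proposition \ref{conductor}) is a known argument, see
\cite{momose} and \cite{clm}. Stability of a Lie algebra under multiplication by
traces is a feature of \cite{pink93} and \cite{bell}. Formula \eqref{key} is a
familiar property of the cross product, and its case $E=(\ad Z)^2$ is akin to
identities of Razmyslov \cite{razm}. The simplification consists in applying it
to the derived Lie algebra of a Galois image.

\bigskip

\section{Families of positive slope}

We write $Q(R)$ for the fraction field of a domain $R$, $G_p\subset G_\Q$ for a
decomposition group at $p$, and $\Ad$ for the adjoint action of $\GL_2$ on
$\fsl_2$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and
$\langle\chi\rangle$ is its projection to $1+p\Z_p$. We put $u=1+p$.

\subsection{Functions on the weight disc}

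For $\varrho\in p^\Q$ let $\cA_\varrho(X)$ be the ring of series
$\sum a_nX^n\in\Q_p[[X]]$ with $|a_n|\varrho^n$ bounded. These are the bounded
analytic functions on the disc $|X|<\varrho$. By Weierstrass preparation and
division, every nonzero element is a unit times a polynomial $q\in\Q_p[X]$ with
all its roots in the disc, and $\cA_\varrho(X)/(q)=\Q_p[X]/(q)$. (Apply the usual
statements over a finite Galois extension containing an element of absolute value
$\varrho$, and descend by uniqueness.) In particular $\cA_\varrho(X)$ is a
principal ideal domain.

Fix a tame level $N$, a slope bound $h>0$ and a component of weight space, indexed
by $i\in\Z/(p-1)\Z$. Its coordinate $T$ takes the value $u^k-1$ at an integer
weight $k\equiv i$. Following \cite[Sec.~3.1]{cit}, fix $r_h\in p^\Q$ with
$r_h<p^{-1/(p-1)}$ such that the slope $\le h$ part of the cuspidal eigencurve is
finite over $|T|\le r_h$. Choose $\eta_h\in\Qpb$ with $|\eta_h|=r_h$. Let $K_h$ be
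the Galois closure of $\Q_p(\eta_h)$ and $\cO_h$ its ring of integers, and put
\[ \Lambda_h=\cO_h[[T/\eta_h]],\qquad D=\cA_{r_h}(T),\qquad
w=\frac{\log(1+T)}{\log u}-1\in D. \]
Then $\Lambda_h[p^{-1}]=K_h\otimes_{\Q_p}D$, and $w$ equals $k-1$ at the weight
$k$.

\begin{lemma}\label{dplus}
There is a noetherian $\Q_p$-subalgebra $D^+\subset D$ containing $w^2$ such that
$D=D^++wD^+$ and such that the quotient of $D^+$ by any nonzero ideal is spanned
over $\Q_p$ by powers of $w^2$.
\end{lemma}

\begin{proof}
Put $\kappa=w+1$ and $R=pr_h$. Since $r_h<p^{-1/(p-1)}$, the function $\kappa$ is
a coordinate on the disc and $D=\cA_R(\kappa)$. If $R\le1$, then
$z=w^2-1=\kappa(\kappa-2)$ is another coordinate, with inverse
$\kappa=1-\sqrt{1+z}\in z\Z_p[[z]]$. So $D=\cA_R(z)$ and we take $D^+=D$. If
$R>1$, then $D=\cA_R(w)$ and we take the ring of even series
$D^+=\cA_{R^2}(w^2)$.
\end{proof}

\subsection{The Galois representation of a family}

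Let $\T_h$ be the ring of functions bounded by $1$ on the slope $\le h$ part of
the cuspidal eigencurve over the disc $|T|<r_h$, with scalars extended to $K_h$.
A \emph{family} is an irreducible component $\theta\colon\T_h\to\I^\circ$. Thus
$\I^\circ$ is a complete local domain, finite and torsion-free over $\Lambda_h$.
We keep the standing assumptions of \cite{cit} that $\I^\circ$ is normal and that
the residual representation $\overline\rho$ is absolutely irreducible. There is
then a continuous representation $\rho\colon G_\Q\to\GL_2(\I^\circ)$ whose trace
at an arithmetic Frobenius at $\ell\nmid Np$ is $\theta(T_\ell)$. Its determinant
is
\begin{equation}\label{det}
\det\rho=\varepsilon\langle\chi\rangle^w,
\end{equation}
where $\varepsilon$ has finite order. The character $\langle\chi\rangle^w$ takes
values in $\Z_p[[T]]\subset D$, because $u^w=u^{-1}(1+T)$.

The ring $\I=\I^\circ[p^{-1}]$ is finite and free over $D$. For $r\in p^\Q$ with
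$r<r_h$, let $D_r$ be the affinoid $\Q_p$-algebra of the disc $|T|\le r$ and put
$\I_r=\I\otimes_DD_r$. The map $\I^\circ\to\I_r$ is continuous. Every nonzero
ideal of $\I$ contains a nonzero polynomial $q\in\Q_p[T]$ with all its roots in
$|T|<r_h$, and $\I/q\I=\I_r/q\I_r$ once these roots lie in $|T|\le r$. Hence the
quotient of $\I$ by a nonzero ideal is a finite dimensional quotient of some
$\I_r$.

A \emph{point} is a $\Q_p$-algebra homomorphism $x\colon\I\to\Qpb$. It gives an
overconvergent eigenform with Galois representation $\rho_x=x\circ\rho$ and
$U_p$-eigenvalue $a_p(x)$. A point is determined by its restriction to
$\Lambda_h$, by $\Tr\rho_x$ and by $a_p(x)$. We assume throughout that the family
has \emph{positive slope}, that is, $0<v_p(a_p(x))\le h$ at all points. We shall
need the following result.

\begin{theorem}\label{kisin}\cite[Th.~6.3]{kisin}
Let $f$ be an overconvergent cuspidal eigenform with $U_p$-eigenvalue $a_p\ne0$
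and Galois representation $\rho_f$. Then $a_p$ is an eigenvalue of Frobenius on
$\Dcris(\rho_f^\vee\vert_{G_p})$.
\end{theorem}

\subsection{Classical points of large weight}

\begin{definition}
An integer $k>2h+2$ is a \emph{good weight} if $k\equiv i\pmod{p-1}$,
$|u^k-1|<r_h$ and the ring $\I/(w-k+1)$ is reduced. A point $x$ is \emph{good} if
$x(w)=k-1$ for a good weight $k$.
\end{definition}

The discriminant of $\I$ over $D$ is nonzero, so the condition of reducedness
removes only finitely many $k$. Hence every disc $|T|\le r$ contains infinitely
many good weights.

\begin{lemma}\label{good}
\begin{enumerate}
\item If $x$ is a good point of weight $k$, then $\rho_x\vert_{G_p}$ is
crystalline with Hodge--Tate weights $0$ and $k-1$, and $\Ad\rho_x$ is
irreducible on every open subgroup of $G_\Q$.
\item The field $Q(\I)$ is generated over $Q(\Lambda_h)$ by the traces of $\rho$.
\end{enumerate}
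\end{lemma}

\begin{proof}
(1) As $h<k-1$, the point $x$ is classical of level
$\Gamma_1(N)\cap\Gamma_0(p)$ by \cite[Th.~6.1]{coleman}. A $p$-new form of this
level has slope $(k-2)/2>h$, so $x$ comes from a $p$-stabilization of a newform
$f$ of level prime to $p$. This gives the assertion about $G_p$ (see
\cite{faltings}, \cite{saito}).

If $f$ had CM, then $p$ would be unramified in the quadratic field. The roots of
the Hecke polynomial at $p$ would have valuations $0$ and $k-1$ for $p$ split,
and $(k-1)/2$ for $p$ inert. None of these lies in $(0,h]$. So $f$ is non-CM, and
$\rho_x$ is irreducible on every open subgroup by
\cite[Prop.~4.4, Th.~4.5]{ribet77}. The Zariski closure of the image of an open
subgroup therefore has an irreducible identity component, so it contains $\SL_2$
and acts irreducibly on $\fsl_2$.

(2) There are $[Q(\I):Q(D)]$ points of a given good weight $k$. They are
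distinguished by their restrictions to $\I'=\Lambda_h[p^{-1}][\Tr\rho]$, since a
newform has at most one $p$-stabilization of slope less than $(k-1)/2$. Hence the
free $D$-module $\I'$ has rank at least $[Q(\I):Q(D)]$.
\end{proof}

\bigskip

\section{Self-twists and adjoint traces}

\subsection{The ring fixed by the self-twists}

\begin{definition}
A \emph{self-twist} is a $\Z_p[[T]]$-algebra automorphism $\sigma$ of $\I^\circ$
such that $\sigma(\Tr\rho)=\eta_\sigma\Tr\rho$ for a Dirichlet character
$\eta_\sigma\colon G_\Q\to\I^{\circ\times}$. We write $\Gamma$ for the group of
self-twists and put
\[ \I_0^\circ=(\I^\circ)^\Gamma,\qquad\I_0=\I^\Gamma,\qquad
H_0=\bigcap_{\sigma\in\Gamma}\ker\eta_\sigma. \]
\end{definition}

An automorphism of the local ring $\I^\circ$ is continuous. So it is enough to
impose the trace condition at almost all Frobenius elements, as in
\cite[Sec.~4.1]{cit}. For the same reason $\Gamma$, which fixes $\Q_p[T]$, fixes
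$D$. Thus $\Gamma$ is finite, and $\I_0$ is finite over $D$ and over $D^+$.

The Lie algebra $\fH_r$ is defined in \cite{cit} after a basis has been chosen in
which
\begin{equation}\label{basis}
\rho(H_0)\subset\GL_2(\I_0^\circ).
\end{equation}
We fix any such basis. One exists if $\overline\rho\vert_{H_0}$ is absolutely
irreducible, as in Theorem \ref{citthm}. Indeed $\Tr\rho(H_0)\subset\I_0^\circ$,
and a residually absolutely irreducible representation over a complete local ring
with finite residue field can be conjugated into any closed subring containing
its traces \cite[Th.~2]{carayol}. We make no other use of the hypotheses of
Theorem \ref{citthm}.

Let $H=H_0\cap\ker\overline\rho$. This subgroup is open and normal in $G_\Q$, the
group $\rho(H)$ is pro-$p$, and $\Tr\rho(g)$ is a unit of $\I^\circ$ for
$g\in H$.

\begin{lemma}\label{burnside}
There is a nonzero $\delta\in\I_0$ such that the $\I_0$-span of $\Ad\rho(H)$
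contains $\delta\End_{\I_0}(\fsl_2(\I_0))$. In particular $\Ad\rho\vert_H$ is
absolutely irreducible over $Q(\I_0)$.
\end{lemma}

\begin{proof}
Let $x$ be a good point. By Lemma \ref{good}(1) and Burnside's theorem there are
$g_1,\dots,g_9\in H$ such that the $\Ad\rho_x(g_j)$ form a basis of
$\Mat_3(\Qpb)$. Let $\delta$ be the determinant of the nine vectors
$\Ad\rho(g_j)\in\Mat_3(\I_0)$. Then $x(\delta)\ne0$, and Cramer's rule gives the
inclusion.
\end{proof}

\subsection{Comparison with the ring of adjoint traces}

Define
\[ S=D^+\bigl[\Tr\Ad\rho(g):g\in H\bigr]\subset\I_0. \]

\begin{proposition}\label{conductor}
There is a nonzero $c\in S$ such that $c\,\I_0\subset S$.
\end{proposition}

\begin{proof}
Since $\I_0$ is a finite $S$-module, it suffices to show that $Q(S)=Q(\I_0)$. Let
$\Omega$ be an algebraic closure of $Q(\I)$, and let $\sigma$ be an automorphism
of $\Omega$ fixing $S$. By Galois theory it is enough to prove that $\sigma$
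fixes $\I_0$.

\smallskip
\emph{Step 1: $\sigma\circ\rho$ is a twist of $\rho$.}
The restrictions to $H$ of $\Ad(\sigma\circ\rho)$ and $\Ad\rho$ are irreducible
over $\Omega$ and have the same trace, so they are isomorphic. Both preserve the
form $\Tr(XY)$, so by Schur's lemma an isomorphism preserves it up to a scalar.
After rescaling, the isomorphism lies in
$\SO(\fsl_2(\Omega))=\Ad\GL_2(\Omega)$. Hence a conjugate $\rho'$ of
$\sigma\circ\rho$ satisfies $\Ad\rho'=\Ad\rho$ on $H$. For $g\in G_\Q$, the
element $\Ad\rho(g)^{-1}\Ad\rho'(g)$ commutes with $\Ad\rho(H)$, because $H$ is
normal. It is thus a scalar in $\SO_3$, that is, the identity. So
$\rho'=\psi\otimes\rho$ for a homomorphism $\psi\colon G_\Q\to\Omega^\times$, and
\begin{equation}\label{twist}
\sigma(\Tr\rho)=\psi\Tr\rho,\qquad\sigma(\det\rho)=\psi^2\det\rho.
\end{equation}

\smallskip
\emph{Step 2: $\sigma(w)=w$.}
Otherwise $\sigma(w)=-w$, as $w^2\in S$. Take a good point $x$, of weight $k$,
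and extend it to the integral closure of $D^+$ in $\Omega$. This ring contains
$\I$, $\sigma(\I)$ and the values of $\psi$. Then $y=x\circ\sigma\vert_\I$ is a
point with $y(w)=1-k$. Put $\psi_x=x\circ\psi$. By \eqref{twist} and the
irreducibility of $\rho_x$ we have $\rho_y\cong\psi_x\otimes\rho_x$. The
character $\psi_x$ is continuous, since it equals $\Tr\rho_y/\Tr\rho_x$ on $H$.
By \eqref{det} and \eqref{twist}, $\psi_x\chi^{k-1}$ has finite order. Therefore
\[ \rho_y^\vee\cong\rho_x^\vee\otimes\chi^{k-1}
\quad\text{on an open subgroup of }G_p. \]
By weak admissibility the Frobenius slopes on $\Dcris(\rho_x^\vee\vert_{G_p})$
lie in $[0,k-1]$. Twisting by $\chi^{k-1}$ lowers them by $k-1$, and passing to
an open subgroup does not change them. So every slope occurring in
$\Dcris(\rho_y^\vee\vert_{G_p})$ is at most $0$. This contradicts Theorem
\ref{kisin}, because $v_p(a_p(y))>0$.

\smallskip
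\emph{Step 3: $\sigma$ restricts to a self-twist.}
By Step 2, $\sigma$ fixes $D=D^++wD^+$. Hence
$\psi^2=\sigma(\varepsilon)/\varepsilon$. If $n$ is the order of $\varepsilon$,
then $\sigma$ acts on the $2n$-th roots of unity by an odd power $2m+1$, and so
$\psi(g)=\pm\varepsilon(g)^m$ for all $g$. Thus $\psi$ has finite order and takes
values in $\I^{\circ\times}$.

As $K_h/\Q_p$ is Galois, $\sigma$ acts on $K_h\otimes_{\Q_p}D$ through the
coefficients of the series in $T$, and it preserves $\Lambda_h$. By \eqref{twist}
and Lemma \ref{good}(2) it preserves $Q(\I)$. It therefore induces an
automorphism of $\I^\circ$, the integral closure of $\Lambda_h$ in $Q(\I)$.
Finally $\psi$ is continuous, since it equals $\sigma(\Tr\rho)/\Tr\rho$ on $H$.
So $\psi$ is a Dirichlet character and $\sigma\vert_{\I^\circ}\in\Gamma$. In
particular $\sigma$ fixes $\I_0$.
\end{proof}

\begin{remark}
If $r_h\le p^{-1}$, then $w\in D^+$, and neither Step 2 nor Theorem \ref{kisin}
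is needed.
\end{remark}

\bigskip

\section{The Lie algebra of the image}

\subsection{Finite dimensional quotients and their limit}\label{liealg}

Let $J$ be a nonzero ideal of $\I_0$. Averaging over $\Gamma$ is an $\I_0$-linear
retraction $\I\to\I_0$, so $\I_0/J$ embeds in the finite dimensional algebra
$\I/J\I$. The image of $H_0$ in $\GL_2(\I_0/J)$ is thus a compact $p$-adic Lie
group. Its Lie algebra $\fg_J\subset\Mat_2(\I_0/J)$ is the $\Q_p$-span of the
logarithms of any open subgroup on which the logarithm converges. Let $\fg_J^0$
be the image of $\fg_J$ under $X\mapsto X-\frac12\Tr X$, and put
\[ \fd_J=[\fg_J,\fg_J]=[\fg_J^0,\fg_J^0]\subset\fg_J\cap\fg_J^0. \]
These $\Q_p$-vector spaces are stable under conjugation by $\rho(H)$.

We recall the objects of \cite[Sec.~5.1]{cit}. For $r<r_h$ let
$\I_{0,r}=\I_r^\Gamma=\I_0\otimes_DD_r$ and
$A_{0,r}=K_h^\Gamma\otimes_{\Q_p}D_r$. A nonzero ideal $\fa\subset A_{0,r}$
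contains a nonzero polynomial $q\in\Q_p[T]$ with all its roots in $|T|\le r$, and
$\I_{0,r}/(q)=\I_0/(q)$. So $\I_{0,r}/\fa\I_{0,r}=\I_0/J(\fa)$ for a nonzero
ideal $J(\fa)$ of $\I_0$. By definition
\begin{equation}\label{limits}
\B_r=\varprojlim_\fa\I_0/J(\fa),\qquad
\fH_r=\varprojlim_\fa\fg_{J(\fa)}\subset\Mat_2(\B_r),
\end{equation}
where $\fa$ runs over the nonzero ideals prime to $P_1=(u^{-1}(1+T)-1)$.

\subsection{The span of the derived algebra}

\begin{proposition}\label{span}
Let $\delta$ be as in Lemma \ref{burnside}. For every nonzero ideal $J\subset\I_0$,
the $\I_0$-span of $\fd_J$ contains $\delta^6\fsl_2(\I_0/J)$.
\end{proposition}

\begin{proof}
Put $A=\I_0/J$ and identify $\fsl_2(A)$ with $A^3$. Let $M$ be the $A$-span of
$\fg_J^0$, and let $\fb\subset A$ be the ideal generated by the coordinates of the
elements of $M$. Since $M$ is stable under $\Ad\rho(H)$, it is stable under
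$\delta E_{ab}$ for every elementary matrix $E_{ab}\in\Mat_3(A)$. Hence
$M\supset\delta\fb\cdot\fsl_2(A)$.

We claim that $\delta^2\in\fb$. For $X\in\fg_J$ we have $\ad X\equiv0\pmod\fb$,
so an open subgroup of $\rho(H)$ acts trivially on $\fsl_2(A/\fb)$. The image $F$
of $H$ in $\GL_3(A/\fb)$ is therefore a finite $p$-group. The kernel of reduction
modulo the nilradical on $\GL_3(A/\fb)$ is torsion-free, so $F$ embeds in the
product of the groups $\PGL_2(L)$, where $L$ runs over the residue fields of
$A/\fb$. A finite subgroup of odd order of $\PGL_2$ in characteristic zero is
cyclic. Hence $F$ is abelian. By Lemma \ref{burnside} the matrices
$\delta E_{12}$ and $\delta E_{21}$ then commute modulo $\fb$, which proves the
claim.

Thus $M\supset\delta^3\fsl_2(A)$, and
$A\cdot\fd_J=[M,M]\supset\delta^6\fsl_2(A)$.
\end{proof}

\bigskip

\section{The module structure on the derived algebra}

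\subsection{The Sen operator}

Let $V$ be a continuous finite dimensional $\Q_p$-representation of an open
subgroup of $G_p$. Its Sen operator $\Theta_V$ is a $\C_p$-linear endomorphism of
$\C_p\otimes_{\Q_p}V$. It is functorial in $V$ and is unchanged by restriction to
a smaller open subgroup. If $V$ is Hodge--Tate, its eigenvalues are the
Hodge--Tate weights. We use two theorems of Sen.

\begin{theorem}\label{sen}
\begin{enumerate}
\item \cite[Th.~11]{sen80} If $\fg$ is the Lie algebra of the image of the Galois
group in $\GL(V)$, then $\Theta_V\in\C_p\otimes_{\Q_p}\fg$.
\item \cite{sen88}, \cite{sen93} Let $W$ be a finite free module over an affinoid
$\Q_p$-algebra $\cR$, with a continuous $\cR$-linear action of $G_p$. There is a
polynomial $P_W\in\cR[X]$ which, for every finite dimensional quotient $\cR'$ of
$\cR$, reduces to the characteristic polynomial of $\Theta_{W\otimes_\cR\cR'}$
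over $\C_p\otimes_{\Q_p}\cR'$.
\end{enumerate}
\end{theorem}

The following consequence is standard; compare \cite[Sec.~5]{cit}.

\begin{lemma}\label{theta}
For every nonzero ideal $J\subset\I_0$ there is
$\Theta\in\C_p\otimes_{\Q_p}\fg_J$ with $\Tr\Theta=w$ and $\det\Theta=0$ in
$\C_p\otimes_{\Q_p}\I_0/J$.
\end{lemma}

\begin{proof}
Let $G_p$ act on $W=\I_r^2$ through $\rho$. By Lemma \ref{good}(1), the
coefficients of $P_W-X(X-w)$ vanish in the reduced ring $\I/(w-k+1)$ for every
good weight $k$ in the disc $|T|\le r$. Their coordinates in a $D_r$-basis of
$\I_r$ thus have infinitely many zeros, and so $P_W=X(X-w)$.

Let $\Theta$ be the Sen operator of $G_p\cap H_0$ acting on $(\I_0/J)^2$. It lies
in $\C_p\otimes\fg_J$ by Theorem \ref{sen}(1). Its characteristic polynomial may
be computed after the inclusion $\I_0/J\subset\I/J\I$. Since $\I/J\I$ is a
quotient of some $\I_r$, this polynomial is $X(X-w)$.
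\end{proof}

\subsection{A trace identity}

\begin{lemma}\label{identity}
Let $A$ be a commutative $\Q$-algebra, $E$ an $A$-linear endomorphism of
$\fsl_2(A)$, and $E^*$ its adjoint for the perfect pairing $\Tr(XY)$. Then
\eqref{key} holds for all $X,Y\in\fsl_2(A)$.
\end{lemma}

\begin{proof}
The form $\omega(X,Y,Z)=\Tr([X,Y]Z)$ is trilinear and alternating on a free
module of rank $3$. Therefore
\[ \Tr(E)\,\omega(X,Y,Z)=\omega(EX,Y,Z)+\omega(X,EY,Z)+\omega(X,Y,EZ). \]
This says that the two sides of \eqref{key} have the same pairing with every $Z$.
\end{proof}

\begin{proposition}\label{module}
For every nonzero ideal $J\subset\I_0$ we have $S\cdot\fd_J\subset\fd_J$.
\end{proposition}

\begin{proof}
Put $A=\I_0/J$. As $J\cap D^+\ne0$, Lemma \ref{dplus} shows that the image of $S$
in $A$ is generated over $\Q_p$ by $w^2$ and the elements $\Tr\Ad\rho(g)$,
$g\in H$. So it suffices to show that each of these sends $[X,Y]$ into $\fd_J$,
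for $X,Y\in\fg_J^0$.

Take $E=\Ad\rho(g)$, so that $E^*=\Ad\rho(g^{-1})$. Both operators preserve
$\fg_J^0$ and $\fd_J$. The three terms on the right of \eqref{key} thus lie in
$\fd_J$, and so does $\Tr(\Ad\rho(g))[X,Y]$.

Now work over $\C_p\otimes_{\Q_p}A$ and take $E=E^*=(\ad\Theta)^2$, with $\Theta$
as in Lemma \ref{theta}. This operator preserves $\C_p\otimes\fg_J^0$ and
$\C_p\otimes\fd_J$, and its trace is $2((\Tr\Theta)^2-4\det\Theta)=2w^2$. By
\eqref{key},
\[ 2w^2[X,Y]\in(\C_p\otimes_{\Q_p}\fd_J)\cap\fsl_2(A)=\fd_J.\qedhere \]
\end{proof}

\bigskip

\section{The Galois level is nonzero}

\begin{theorem}\label{main}
Let $\theta\colon\T_h\to\I^\circ$ be a family of positive slope, with $\rho$
written in any basis satisfying \eqref{basis}. There is a nonzero ideal
$\fl\subset\I_0$ such that:
\begin{enumerate}
\item $\fl\cdot\fsl_2(\I_0/J)\subset\fg_J$ for every nonzero ideal
$J\subset\I_0$;
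\item $\fl\cdot\fsl_2(\B_r)\subset\fH_r$ for every $r<r_h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\fl=c\delta^6\I_0$, with $\delta$ from Lemma \ref{burnside} and $c$ from
Proposition \ref{conductor}. This ideal is nonzero and depends neither on $J$ nor
on $r$. Propositions \ref{span}, \ref{conductor} and \ref{module} give in turn
\[ c\delta^6\fsl_2(\I_0/J)\subset c\,\I_0\cdot\fd_J\subset S\cdot\fd_J
\subset\fd_J. \]
Since $\fd_J\subset\fg_J$, this proves (1). An element of $\fl\cdot\fsl_2(\B_r)$
therefore projects into $\fg_{J(\fa)}$ for every $\fa$ in \eqref{limits}, which
proves (2).
\end{proof}

Part (2) contains Theorem \ref{citthm}. In the terminology of \cite{cit}, the
Galois level of $\theta$ contains the nonzero ideal $c\delta^6\I_0[P_1^{-1}]$.

\bigskip

\end{document}
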